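\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large\bf Flat Edges of the Minimal Level Set of the Effective Hamiltonian: Position and Total Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_0$ be the minimal level set of the effective Hamiltonian of $\frac12|p|^2+V(x)$, where $V$ is smooth and has a unique maximizer on $\T^2$. Yu proved that, up to one exceptional pair, the points of $\partial F_0$ lying on no flat edge are the points of differentiability with irrational normal, provided the Hessian at the maximizer has two distinct negative eigenvalues.

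We prove this whenever the Hessian is not the zero matrix, and we give a smooth counterexample with zero Hessian. We then pass from density of the flat edges to their length. At almost every point outside the flat edges, the curvature is positive and the projected Aubry set has positive area. For almost every potential with nonzero Hessian, the flat edges carry the entire length of $\partial F_0$. No hyperbolicity is assumed.
\end{abstract}

\section{Introduction}

Let $V\in C^\infty(\R^2)$ be $\Z^2$-periodic with $\max V=0$. By the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, the equation $u_t+\frac12|Du|^2+V(x/\epsilon)=0$ homogenizes to $u_t+\overline H(Du)=0$ as $\epsilon\to0$. The number $\overline H(p)$ is the only constant for which the cell problem
\[
\tfrac12|p+Dv|^2+V(x)=\overline H(p)
\]
has a periodic viscosity solution. The function $\overline H$ is convex and even, with minimum $0$. Put $F_c=\{\overline H=c\}$.

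We use the terminology of \cite{Y}. A point of $\partial F_0$ is \emph{linear} if it belongs to a nontrivial segment in $\partial F_0$ (a \emph{flat edge}), and \emph{nonlinear} otherwise. A direction is \emph{rational} if it is parallel to an integer vector. A \emph{rational nonlinear point} is a nonlinear point at which $\partial F_0$ is differentiable and has a rational normal.

\medskip
\noindent{\bf $\bullet$ Known results on the position of flat edges.}
\begin{itemize}
\item For $c>0$ the curve $F_c$ is $C^1$ \cite{C} and has no edge with irrational normal. A rational direction is normal to an edge unless the shortest closed geodesics of $2(c-V)|dx|^2$ in that direction foliate the torus \cite{B2}. See \cite{M} for twist maps, and \cite{TY} for irrational directions and continuous positive metrics.
\item For $c=0$ the metric degenerates. Yu \cite{Y} assumes that the maximizer is unique and that the Hessian there has eigenvalues $-a^2,-b^2$ with $0<a<b$. He proves that, apart from at most one pair $\pm p_0$, the nonlinear points are exactly the points of differentiability with irrational normal. In particular the flat edges are dense. He also shows that the pair can occur.
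\end{itemize}

\noindent{\bf $\bullet$ Known results on their length.}
Dense edges may still leave out a set of positive length. Whether they do is Aubry's question of the completeness of the devil's staircase. For twist maps and Riemannian metrics, Shi and Xue \cite{SX} proved completeness when the Mather sets are uniformly hyperbolic, and incompleteness when there is a positive measure of KAM circles; see also \cite{KS}. Without hyperbolicity, an Aubry--Mather Cantor set of a smooth twist map can have positive length \cite{W}.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Assumption (U).} $\{V=0\}=\Z^2$.

{\bf Assumption (N).} (U) holds and $D^2V(O)\ne0$, where $O=(0,0)$.}}
\medskip

Thus (N) allows equal eigenvalues, and it allows one eigenvalue to vanish.

\medskip
{\bf Main Contribution:} We extend Yu's classification to every nonzero Hessian and show that it can fail for the zero Hessian. We also improve density of the edges to full length for almost every potential.

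\begin{theo}\label{main}
Assume (U).
\begin{enumerate}
\item Every point of differentiability of $\partial F_0$ with irrational normal is nonlinear.
\item Every corner of $\partial F_0$ is the common endpoint of two flat edges. Their primitive integer normals $v_0,v_1$ satisfy $|\det(v_0,v_1)|=1$.
\item If (N) holds, there is at most one pair $\pm p_0$ of rational nonlinear points.
\end{enumerate}
Hence, under (N) and outside at most one pair, $p\in\partial F_0$ is nonlinear if and only if $\partial F_0$ is differentiable at $p$ with irrational normal.
\end{theo}

\begin{theo}\label{sharp}
There is a $C^\infty$ potential satisfying (U), with $D^2V(O)=0$, for which $\partial F_0$ has at least two pairs of rational nonlinear points.
\end{theo}

In the next statement, ``almost every'' refers to arc length on $\partial F_0$. The projected Aubry set $\mathcal A_p$ is the union of the global characteristics common to all subsolutions of the cell problem.

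\begin{theo}\label{ac}
Assume (U). At almost every nonlinear point $p$, the curvature of $\partial F_0$ exists and is positive, and $\mathcal A_p$ has positive area.
\end{theo}

So the edges have full length as soon as the Aubry sets of irrational directions have zero area. The last theorem needs no such hypothesis. Call a family in $C^\infty(\T^2)$ \emph{locally dense} if, for each open $Q\subset\T^2$, its members supported in $Q$ are $C^1$-dense in $C_c^\infty(Q)$. Fix a locally dense sequence $(\psi_j)_{j\ge1}$ and numbers $\epsilon_j>0$ with $\sum\epsilon_j\|\psi_j\|_{C^j}\le\frac12$. Set
\[
\Psi_\lambda=\sum_j\lambda_j\epsilon_j\psi_j,\qquad V_\lambda=(1+\Psi_\lambda)^2V,\qquad \lambda\in[-1,1]^{\mathbb N},
\]
and give the cube the product of the uniform probability measures. If $V$ satisfies (N), so does every $V_\lambda$.

\begin{theo}\label{full}
Let $V$ be any potential satisfying (N). For almost every $\lambda$, the nonlinear points associated with $V_\lambda$ form a set of length zero. Equivalently, the perimeter of $F_0$ is the sum of the lengths of its flat edges.
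\end{theo}

This is a prevalence statement in the spirit of \cite{HSY}. The $\epsilon_j$ can be arbitrarily small, so these potentials are also $C^\infty$-dense among those satisfying (N).

\begin{rmk}
We do not know whether the edges have full length for \emph{every} $V$ satisfying (N). We also do not decide whether they are always dense when $D^2V(O)=0$, and we do not treat several maximizers.
\end{rmk}

{\bf Outline of the Paper.} Section 2 collects standard facts and states a local result, Proposition \ref{local}. Theorem \ref{main} is proved in Section 3, and Theorems \ref{ac} and \ref{full} in Section 4. Section 5 proves the local result. Section 6 contains the example for Theorem \ref{sharp}.

\section{Preliminary}

Assumption (U) is in force throughout. Points outside $\Z^2$ are called \emph{regular}.

\subsection{The degenerate metric}

Let $\rho=\sqrt{-2V}$ and $L(\gamma)=\int_\gamma\rho\,ds$. Let $d(x,y)$ be the infimum of $L$ over polygonal paths from $x$ to $y$. This is a periodic length metric inducing the usual topology, and $d(x,y)\ge C^{-1}|x-y|-C$. Hence shortest paths exist. At regular points they are Riemannian geodesics, and so they are reparametrized solutions of
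\begin{equation}\label{newton}
\ddot X=-DV(X),\qquad \tfrac12|\dot X|^2+V(X)=0.
\end{equation}
A \emph{line} is a curve $\R\to\R^2$, parametrized by $L$-length, all of whose subarcs are shortest. The lines starting in a compact set form a compact family for locally uniform convergence. The limit $\|k\|=\lim_m d(O,mk)/m$, $k\in\Z^2$, extends to a norm on $\R^2$. See \cite{BBI} for these facts.

Let $\cS_p$ be the set of functions $u$ such that
\[
u(x+k)=u(x)+p\cdot k\quad(k\in\Z^2),\qquad u(y)-u(x)\le d(x,y).
\]
The second condition says that $u$ is Lipschitz with $|Du|\le\rho$ a.e. Thus $p\in F_0$ if and only if $\cS_p\neq\emptyset$. It follows that
\[
F_0=\{p:\ p\cdot q\le\|q\|\text{ for all }q\};
\]
indeed, for such $p$ the function $\inf_k(d(k,\cdot)+p\cdot k)$ belongs to $\cS_p$. We write
\[
N_p=\{q:p\cdot q=\|q\|\},\qquad E_q=\{p\in F_0:p\cdot q=\|q\|\}
\]
for the normal cone at $p$ and the face with normal $q$.

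Given $u\in\cS_p$, the \emph{defect} of a path $\gamma$ from $x$ to $y$ is $L(\gamma)-u(y)+u(x)$. It is nonnegative and additive. A curve is \emph{calibrated} if all its subarcs have defect zero. A closed curve on $\T^2$ of class $k$ has defect $L-p\cdot k$. If it is calibrated and nonconstant, then $k\in N_p\setminus\{0\}$.

We use three standard properties; see \cite{B1,F}.

\medskip
{\bf (P1)} Let $x$ be a regular interior point of a calibrated curve, and let $y,z$ be nearby points of the curve before and after $x$. Then
\[
u(z)-d(\cdot,z)\le u\le u(y)+d(y,\cdot),
\]
with equality at $x$, and both bounds are smooth near $x$. So $Du(x)$ exists and equals $\rho(x)$ times the Euclidean unit tangent. Consequently, two calibrated curves with a common regular interior point coincide until they end or reach $\Z^2$. Near a regular point, $Du$ is Lipschitz on the union of the calibrated lines. At lattice points $Du=0$.

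\medskip
{\bf (P2)} Near a regular point, the functions $d(y,\cdot)$ are uniformly semiconcave as $y$ ranges outside a fixed neighborhood of that point.

\medskip
{\bf (P3)} Let $k\in\Z^2\setminus\{0\}$. A closed polygon on the cylinder $\R^2/\Z k$ splits into simple loops and doubled segments, each of winding number $0$ or $\pm1$. Therefore $\min_xd(x,x+k)=\|k\|$. The periodic extension of a path realizing this minimum is called a \emph{$k$-axis}. It is a line, and it is calibrated by every $u\in\cS_p$ with $p\in E_k$.

\subsection{Swept sides}

\begin{defin}
Let $\Gamma$ be a line with $\Gamma(0)=O$, and let $\Omega$ be one of the two components of $\R^2\setminus\Gamma$. The side $\Omega$ is \emph{swept} if every $X\in\Omega$ near $O$ lies on a line $\Gamma_X\subset\Omega$ with $\Gamma_X(0)=X$, and $\Gamma_X\to\Gamma$ locally uniformly as $X\to O$.
\end{defin}

\begin{prop}\label{local}
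Assume (N).
\begin{enumerate}
\item[(a)] Suppose the eigenvalues of $D^2V(O)$ are distinct. There is an orbit $\sigma$ of \eqref{newton} issuing from $O$, depending only on $V$, such that every swept side is disjoint from some initial arc of $\sigma$.
\item[(b)] Suppose they are equal. A punctured neighborhood of $O$ is foliated by orbits issuing from $O$, one for each tangent direction, and every shortest path from $O$ starts along one of them. Every swept side has opening angle $\pi/2$ at $O$.
\end{enumerate}
\end{prop}

This is the only place where the Hessian enters. The orbit $\sigma$ is a strong unstable orbit. The role of these orbits was found in \cite{Y} for $0<a<b$.

\subsection{Sketch of the proofs}

A rational nonlinear point produces two swept sides at $O$. The region left between them must contain $\sigma$ in case (a), and it must fill half of the directions in case (b). Different rational directions leave disjoint regions, so there is room for only one direction.

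For Theorems \ref{ac} and \ref{full} we differentiate twice. Second derivatives in $p$ show that almost every irrational Mather measure is absolutely continuous. Second derivatives in $\lambda$ show that such a measure cannot have gaps in its support. Proposition \ref{local} forces gaps for all but one pair of irrational directions.

\section{Proof of Theorem \ref{main}}

\subsection{Irrational directions and corners}

\begin{lem}\label{irr}
If $q$ is irrational, then $E_q$ is a single point.
\end{lem}

\begin{proof}
Suppose $p\neq p'$ lie in $E_q$. Take $u\in\cS_p$ and $u'\in\cS_{p'}$, and put
\[
\bar p=\tfrac12(p+p'),\qquad \bar u=\tfrac12(u+u'),\qquad w=u-u'.
\]
Axes whose directions tend to $q$ have $\bar u$-defect per unit length tending to $0$. They therefore contain arcs with lengths tending to $\infty$ and defects tending to $0$. After integer translations we obtain in the limit a $\bar u$-calibrated line $\gamma$.

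Every $\bar u$-calibrated line is calibrated by both $u$ and $u'$. So $w$ is constant on it, and $Dw=0$ at each of its points by (P1). Such a line also meets $\Pi=\{\bar p\cdot x=0\}$, because $\bar u$ takes all real values on it.

Let $K\subset\Pi$ be the closed set of all these intersection points. Since $w|_\Pi$ is Lipschitz with derivative zero on $K$, the set $w(K)$ is null. On the other hand, $w(K)$ contains the values $w(\gamma)+(p-p')\cdot k$, $k\in\Z^2$. These are dense in $\R$ because $p-p'\perp q$. Moreover $w|_\Pi$ is proper, since $p-p'$ is not parallel to $\bar p$. Thus $w(K)$ is closed and equals $\R$, a contradiction.
\end{proof}

\begin{lem}\label{corner}
If $p$ is a corner, then $N_p$ is generated by two integer vectors of determinant $\pm1$.
\end{lem}

\begin{proof}
Fix $u\in\cS_p$. Let $G\subset N_p$ be the set of classes of calibrated arcs that join two lattice points and have regular interior.

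Let $m\in N_p$ be a nonzero integer vector. An $m$-axis meets an axis of a nonparallel class in $N_p$. If it avoided $\Z^2$, the two would coincide by (P1). So it passes through $\Z^2$, and $m$ is a sum of elements of $G$.

By (P1), the arcs defining $G$ project to simple loops on $\T^2$, and two loops of different classes meet only at $O$. Hence $|\det(v,v')|\le1$ for $v,v'\in G$. As $G$ contains two independent vectors, it is finite. Integer directions are dense in $N_p$, so $G$ generates $N_p$.
\end{proof}

\subsection{Rational directions}

Let $k$ be primitive, and choose $k^*\in\Z^2$ with $\det(k,k^*)=1$. The words ``above'' and ``below'' refer to the direction of $k^*$. Let $M_k=\{x:d(x,x+k)=\|k\|\}$ be the union of the $k$-axes.

\begin{lem}\label{nogap}
If $E_k=\{p\}$, then $M_k$ meets every noncontractible loop $\Theta$ on $\R^2/\Z k$.
\end{lem}

\begin{proof}
The norm is differentiable at $k$ with gradient $p$, so
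\[
\|nk\pm k^*\|-p\cdot(nk\pm k^*)\to0\qquad(n\to\infty).
\]
Choose $k$-axes $\xi_0$ below $\Theta$ and $\xi_1=\xi_0+Nk^*$ above it. On the cylinder, $N$ periods of an $(nk+k^*)$-axis lead from $\xi_0$ to $\xi_1$, and $N$ periods of an $(nk-k^*)$-axis lead back. Join them by forward arcs of $\xi_0$ and $\xi_1$, which have no defect. After polygonal approximation we get closed curves that pass through points $y_n\in\Theta$, have defects $\delta_n\to0$, and have lengths bounded below.

Split these curves as in (P3). The pieces of winding number $0$ or $-1$ have total length at most $\delta_n$. Hence, for large $n$, the point $y_n$ is within distance $\delta_n$ of a piece of winding number $1$. That piece has length at most $\|k\|+\delta_n$. Thus $d(y_n,y_n+k)\le\|k\|+3\delta_n$, and any limit point of $(y_n)$ lies in $M_k$.
\end{proof}

\begin{lem}\label{structure}
Suppose $E_k=\{p\}$ and $k$ spans an extreme ray of $N_p$. Then $N_p$ is a ray. Moreover, there are $k$-axes $\Gamma^-\le\Gamma^+$ through $O$, possibly equal, such that:
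\begin{enumerate}
\item the closed region $W_k$ between them meets $\Z^2$ exactly in $\Z k$;
\item the upper side of $\Gamma^+$ and the lower side of $\Gamma^-$ are swept.
\end{enumerate}
\end{lem}

\begin{proof}
Each $k$-axis projects to a simple loop on $\T^2$. Otherwise $k$ would be a sum of two nonzero integer vectors of $N_p$, which is impossible for a primitive vector on an extreme ray. So an axis meets $\Z^2$ in at most one coset of $\Z k$. By (P1), two distinct axes can meet only in such a coset. By periodicity each stays on one side of the other, so the axes are totally ordered.

Let $x\notin M_k$. By compactness there is a highest axis below $x$ and a lowest axis above $x$. If these two were disjoint, the annulus between them would contain a loop contradicting Lemma \ref{nogap}. Therefore
\begin{equation}\label{bigon}
\text{each $x\notin M_k$ lies between two axes that share a lattice point.}
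\end{equation}
In particular, some axis passes through $O$. If none did, no axis would meet $\Z^2$, and \eqref{bigon} would give $M_k=\R^2$, which is absurd.

Let $\Gamma^-$ and $\Gamma^+$ be the lowest and the highest axis through $O$. An axis lying between them contains $O$. Hence $\Gamma^-+k^*$ lies strictly above $\Gamma^+$, and the regions $W_k+jk^*$, $j\in\Z$, are disjoint. This proves (1).

Let $\Omega$ be the open strip between $\Gamma^+$ and $\Gamma^-+k^*$. Every axis through a lattice point lies in some $W_k+jk^*$. So by \eqref{bigon}, $\Omega$ is filled by axes, and these avoid $\Z^2$. As $X\to O$ in $\Omega$, any limit of the axes through $X$ contains $O$ and lies weakly above $\Gamma^+$. It therefore equals $\Gamma^+$. The argument for $\Gamma^-$ is the same, and (2) follows.

If $N_p$ were not a ray, it would contain an integer vector not parallel to $k$. An axis of that class would enter $\Omega$ and, by (P1), coincide with a $k$-axis. This is impossible.
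\end{proof}

\subsection{Completion of the proof}

Part (1) of Theorem \ref{main} follows from Lemma \ref{irr}. At a corner, Lemma \ref{corner} gives the generators $v_0,v_1$, and Lemma \ref{structure} shows that neither $E_{v_0}$ nor $E_{v_1}$ is a single point. This is part (2).

For part (3), suppose there are rational nonlinear points with nonparallel primitive normals $k$ and $k'$. Lemma \ref{structure} applies to both.

\medskip
{\bf Claim:} $W_k$ and $W_{k'}$ have only the point $O$ in common near $O$.
\medskip

Near $O$, the set $W_k$ is the union of two compact pieces. Each is bounded by two shortest paths, possibly equal, from $O$ to $k$ or from $O$ to $-k$. Let $B$ be one of these pieces, and let $B'$ be such a piece for $k'$.

Suppose that boundary paths of $B$ and $B'$ meet at a point other than $O$. This point is regular and interior to both paths. They have the same tangent there, since otherwise we could form a shortest path from $O$ with a corner at a regular point. So the two paths coincide, although they end at different lattice points. Hence the boundaries meet only at $O$.

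The boundary paths of $B'$ end at a lattice point outside $B$, so $\partial B'\cap B=\{O\}$. Likewise $\partial B\cap B'=\{O\}$. The compact set $B\cap B'$ thus has its boundary in $\{O\}$, and the claim follows.

\medskip
The complement of $W_k$ consists of two swept sides, and so does that of $W_{k'}$. In case (a) of Proposition \ref{local}, an initial arc of $\sigma$ lies in both $W_k$ and $W_{k'}$, contradicting the claim.

In case (b), $W_k$ is near $O$ the union of the orbits whose directions lie in a closed subset of $S^1$ of measure $2\pi-2\cdot\frac\pi2=\pi$. The same holds for $W_{k'}$, and the two subsets are disjoint by the claim. But two disjoint nonempty closed subsets of $S^1$ miss a nonempty open set, so their measures cannot add up to $2\pi$. \qed

\section{Proofs of Theorems \ref{ac} and \ref{full}}

\subsection{Reduction to one dimension}

We use Bangert's reduction \cite{B1}. Let $k_0$ minimize $\|\cdot\|$ on $\Z^2\setminus\{0\}$, put $\ell=\|k_0\|$, and let $\eta$ be a $k_0$-axis. Its projection is a shortest noncontractible loop, hence simple. So $k_0$ is primitive, and $\eta$ contains at most one lattice point per period. Parametrize $\eta$ proportionally to length, with $\eta(t+1)=\eta(t)+k_0$.

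Choose $k_1\in\Z^2$ with $\det(k_0,k_1)=1$. The lines $\eta_j=\eta+jk_1$ are disjoint. Let $\Sigma_j$ be the closed strip between $\eta_j$ and $\eta_{j+1}$, and put
\[
S(t,t')=d(\eta_0(t),\eta_1(t')).
\]
This function is $\ell$-Lipschitz in each variable, is invariant under adding $(1,1)$, and satisfies $S\ge\ell|t-t'|-C$. Since $\eta_0$ and $\eta_1$ are lines, $S$ is realized by paths in $\Sigma_0$. Two such paths with endpoints in opposite orders intersect. Hence
\begin{equation}\label{monge}
S(s,s')+S(t,t')\le S(s,t')+S(t,s')\qquad(s\le t,\ s'\le t').
\end{equation}

For $|c|<\ell$ define the concave function
\[
A(c)=\max\{p\cdot k_1:\ p\in F_0,\ p\cdot k_0=c\},
\]
and let $p(c)$ be the maximizer. The points $\pm p(c)$ cover $\partial F_0\setminus(E_{k_0}\cup E_{-k_0})$. Where $A'(c)$ exists, the normal at $p(c)$ is $\omega k_0+k_1$, with $\omega=-A'(c)$.

Fix a compact interval $I\subset(-\ell,\ell)$. Let $\cC$ be the set of interior points of $I$ at which $A$ is twice differentiable and $\omega$ is irrational. By Theorem \ref{main}, $\cC$ agrees up to a null set with the set of $c\in I$ for which $p(c)$ is nonlinear. Countably many intervals $I$ exhaust $(-\ell,\ell)$, so it suffices to study $\cC$.

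For twist maps, ordered Lipschitz families of solutions were constructed by Arnaud and Zavidovique \cite{AZ}. Our metric is degenerate, so we give a direct proof. It uses the standard fact that minimization preserves submodularity \cite{To}.

\begin{lem}\label{family}
There are functions $u_c\in\cS_{p(c)}$, $c\in I$, such that $U(t,c)=u_c(\eta(t))$ is Lipschitz, $U(0,c)=0$, and:
\begin{enumerate}
\item $U(\cdot,c')-U(\cdot,c)$ is nondecreasing when $c<c'$;
\item $U(t',c)+A(c)=\min_t\,[U(t,c)+S(t,t')]$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the functions $U$ on $\R\times I$ that are $\ell$-Lipschitz in $t$ and satisfy (1), $U(0,c)=0$ and $U(t+1,c)=U(t,c)+c$. They are $1$-Lipschitz in $c$ for $t\in[0,1]$. So they form a compact convex set, which contains $ct$.

Let $TU(t',c)$ be the right side of (2). We check that $TU$ satisfies (1). Take $c<c'$ and $y<y'$, and let $x$ and $x'$ be minimizers for $TU(y,c)$ and $TU(y',c')$. We need
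\[
TU(y,c')+TU(y',c)\le TU(y,c)+TU(y',c').
\]
If $x'\le x$, test the two terms on the left with $x'$ and $x$ respectively, and use \eqref{monge}. If $x'>x$, test them with $x$ and $x'$ respectively, and use (1).

Thus $U\mapsto TU-TU(0,\cdot)$ is a continuous self-map of the set. Schauder's theorem gives $U$ with $TU=U+\tilde A(c)$ for some function $\tilde A$. For $x$ on or above $\eta_j$, put
\[
u_c(x)=\min_t\,[U(t,c)+j\tilde A(c)+d(\eta_j(t),x)].
\]
This does not depend on $j$, because a path from $\eta_j$ to a point above $\eta_{j+1}$ meets $\eta_{j+1}$. We obtain $u_c\in\cS_p$ with $p\cdot k_0=c$, $p\cdot k_1=\tilde A(c)$ and $u_c\circ\eta=U(\cdot,c)$.

It remains to show that $\tilde A\ge A$. Successive minimizers give $u_c$-calibrated paths from $\eta_{-n}$ to $\eta(0)$. If $u'\in\cS_{p(c)}$, then $u_c-u'$ is nondecreasing along these paths. On $\eta_{-n}$ it equals $n(A(c)-\tilde A(c))+O(1)$. Letting $n\to\infty$ gives the inequality.
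\end{proof}

Write
\[
D_c(t,t')=U(t,c)+S(t,t')-U(t',c)-A(c)\ge0 .
\]

\begin{lem}\label{hull}
Let $c\in\cC$. Then $h=\partial_cU(\cdot,c)$ exists everywhere, is continuous and nondecreasing, and satisfies $h(t+1)=h(t)+1$. Put $f(\theta)=\max h^{-1}(\theta)$. Then $D_c(f(\theta),f(\theta+\omega))=0$ for all $\theta$, and for $c+\epsilon\in I$,
\begin{equation}\label{meandefect}
\int_0^1D_{c+\epsilon}(f(\theta),f(\theta+\omega))\,d\theta=A(c)-A(c+\epsilon)-\omega\epsilon .
\end{equation}
\end{lem}

\begin{proof}
The set $\{D_c=0\}$ is compact in $\R^2/\Z(1,1)$. Averaging along a backward chain of minimizers gives a probability measure $\nu$ on it whose two marginals modulo $1$ are the same measure $\mu$.

The function $w_\epsilon=(U(\cdot,c+\epsilon)-U(\cdot,c))/\epsilon$ is nondecreasing and vanishes at $0$, and $w_\epsilon(t)-t$ is periodic. On the support of $\nu$,
\[
D_{c+\epsilon}(t,t')=\epsilon\,(w_\epsilon(t)-w_\epsilon(t'))+A(c)-A(c+\epsilon).
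\]
Integration gives
\[
0\le\int D_{c+\epsilon}\,d\nu=A(c)-A(c+\epsilon)-\epsilon\int(t'-t)\,d\nu
\]
for both signs of $\epsilon$. Hence $\int(t'-t)\,d\nu=\omega$ and $\int D_{c+\epsilon}\,d\nu=o(\epsilon)$. It follows that $w_\epsilon(t')-w_\epsilon(t)\to\omega$ in $L^1(\nu)$.

Let $h$ be any pointwise subsequential limit of $w_\epsilon$, as provided by Helly's theorem. Then $h(t')=h(t)+\omega$ for $\nu$-a.e.\ $(t,t')$. So $h_*\mu$ is invariant under an irrational rotation and is Lebesgue measure. Since $h$ is monotone, this forces $h$ to be continuous and $dh=\mu$. Together with $h(0)=0$, this determines $h$, so the whole family $w_\epsilon$ converges.

Finally, $f(h(t))=t$ for $\mu$-a.e.\ $t$. Thus $\nu$ is the image of $d\theta$ under $\theta\mapsto(f(\theta),f(\theta+\omega))$. This proves \eqref{meandefect}, and it gives $D_c(f(\theta),f(\theta+\omega))=0$ for a.e.\ $\theta$. Right continuity of $f$ extends this to all $\theta$.
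\end{proof}

We write $h_c=h$ and $\mu_c=dh_c$.

\medskip
\noindent{\bf $\bullet$ Leaves.} Fix $c\in\cC$. Join the points $\eta_j(f(\theta+j\omega))$, $j\in\Z$, by shortest paths in the strips $\Sigma_j$. The result is a $u_c$-calibrated line $\gamma_\theta$, called a \emph{leaf}. It is in fact calibrated by every $u\in\cS_{p(c)}$, because the mean defect $\int S\,d\nu-c\omega-A(c)$ does not depend on $u$ and $f$ is right continuous. So the regular arcs of leaves lie in $\mathcal A_{p(c)}$.

The cone $N_{p(c)}$ contains no nonzero integer vector. With (P1), this has the following consequences.
\begin{itemize}
\item A calibrated line contains at most one lattice point. Hence $\gamma_\theta$ is the only calibrated line through its junction points, and
\begin{equation}\label{equiv}
\gamma_\theta+nk_0+jk_1=\gamma_{\theta+n-j\omega}.
\end{equation}
\item A calibrated line is never tangent to $\eta_j$ at a regular point, since it would then contain a full period of $\eta_j$. So a regular point of $\gamma_\theta\cap\eta_j$ is the junction point.
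\item Distinct leaves have no regular point in common. Otherwise they would share a half-line, hence a junction point, whereas $f$ is strictly increasing.
\end{itemize}

\noindent{\bf $\bullet$ Flow boxes.} Let $t_*\in\operatorname{supp}\mu_c$ with $\eta(t_*)$ regular. A limit of leaves crosses $\eta$ transversally at this point. Near the point, extend $Du_c/\rho^2$ from the calibrated lines to a Lipschitz vector field. Its flow gives a bi-Lipschitz chart
\[
\Xi:J\times(-r,r)\to\R^2\setminus\Z^2,\qquad \Xi(t,0)=\eta(t),
\]
where $J$ is a small open interval around $t_*$. The image embeds in $\T^2$, and $Q=\Xi(J\times(0,r))$ lies in the interior of $\Sigma_0$. A leaf $\gamma_\theta$ meets the chart exactly when $f(\theta)\in J$. It then meets it in the curve $\Xi(f(\theta),\cdot)$, which is parametrized by length.

\subsection{Proof of Theorem \ref{ac}}

\begin{lem}\label{abscont}
For almost every $c\in\cC$, the measure $\mu_c$ is absolutely continuous and $A''(c)<0$.
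\end{lem}

\begin{proof}
Let $J$ be a compact interval with $\eta(J)$ regular. By (P2) and Lemma \ref{family}, the functions $U(\cdot,c)$ and $S(\cdot,t')$ are uniformly semiconcave near $J$. The right derivative $P(t,c)=\partial_t^+U(t,c)$ therefore exists on $J$, and it is nondecreasing in $c$.

\medskip
{\bf Step 1.} We prove a version of the $L^2$ estimate of Evans and Gomes \cite{EG}. Let $c\in\cC$, $t=f(\theta)\in J$ and $t'=f(\theta+\omega)$. The semiconcave function $D_c(\cdot,t')$ has a minimum at $t$, so its derivative there is zero. Hence $P(t,c+\epsilon)-P(t,c)$ is a supergradient of $D_{c+\epsilon}(\cdot,t')$ at $t$. That function is nonnegative, Lipschitz and semiconcave, so
\[
|P(t,c+\epsilon)-P(t,c)|^2\le C_J\,D_{c+\epsilon}(t,t').
\]
Define
\[
R(t,c)=\liminf_{n\to\infty}\,n\,\big[P(t,c+\tfrac1n)-P(t,c-\tfrac1n)\big].
\]
Integrating in $\theta$, and using \eqref{meandefect} and Fatou's lemma, we get
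\begin{equation}\label{eg}
\int_JR(t,c)^2\,d\mu_c(t)\le C_J'\,|A''(c)|<\infty\qquad(c\in\cC).
\end{equation}

{\bf Step 2.} By Lemma \ref{family}(1), $m=\partial_t\partial_cU$ is a nonnegative measure on the interior of $J\times I$. We disintegrate it in two ways. First, $m=m_t\,dt$, where $m_t$ is the Stieltjes measure of $P(t,\cdot)$. Second, by Lemma \ref{hull}, the restriction of $m$ to $J\times\cC$ is $\mu_c\,dc$.

Fix $t$. By the differentiation theorem for measures \cite[Chapter 7]{R}, $R(t,\cdot)=\infty$ almost everywhere for the singular part of $m_t$, and $R(t,\cdot)>0$ almost everywhere for $m_t$. By \eqref{eg}, the set $\{R=\infty\}$ is $m$-null in $J\times\cC$. So only the absolutely continuous parts of the measures $m_t$ contribute on $J\times\cC$, and $m\ll dt\,dc$ there.

Consequently, for a.e.\ $c\in\cC$, we have $\mu_c\ll dt$ on $J$ and $R(\cdot,c)>0$ $\mu_c$-a.e.\ on $J$. Countably many intervals $J$ cover all regular points of $\eta$, and $\mu_c$ has no atoms. So $\mu_c\ll dt$. Some $J$ has $\mu_c(J)>0$, and then \eqref{eg} gives $A''(c)\ne0$.
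\end{proof}

For such $c$ the curvature at $p(c)$ is positive. In a flow box, the set $f(\R)\cap J$ has positive $\mu_c$-measure, hence positive length. The leaves through it fill a set of positive area. This proves Theorem \ref{ac}. \qed

\subsection{Proof of Theorem \ref{full}}

Call $\psi\in C^\infty(\T^2)$ \emph{admissible at $p$} if there are constants $\kappa,C$ such that, for all small $|\tau|$, the point $(1+\kappa\tau-C\tau^2)p$ belongs to the minimal level set of the potential $(1+\tau\psi)^2V$. In that case every closed curve $\Gamma$ of class $z$ satisfies
\begin{equation}\label{adm}
(1+\kappa\tau-C\tau^2)\,p\cdot z\le L(\Gamma)+\tau\int_\Gamma\psi\,dL .
\end{equation}

\begin{lem}\label{nogaps}
Let $c\in\cC$ with $\mu_c\ll dt$. If the functions admissible at $p(c)$ form a locally dense family, then $h_c$ is strictly increasing.
\end{lem}

\begin{proof}
Write $p=p(c)$ and $h=h_c$. Suppose $h$ is constant on a nontrivial maximal interval. This interval has length less than $1$, so it has an endpoint $t_*$ with $\eta(t_*)$ regular. Clearly $t_*\in\operatorname{supp}\mu_c$. Take a flow box at $t_*$, and let $\psi$ be admissible and supported in the projection of $Q$.

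The integral of $\psi\,dL$ over the part of $\gamma_\theta$ in $\Sigma_0$ is
\[
g(\theta)=\phi(f(\theta)),\qquad\text{where}\quad \phi(t)=\int_0^r\psi(\Xi(t,s))\,ds\quad(t\in J).
\]
Here $\phi$ is extended to a $1$-periodic function vanishing outside $J+\Z$. Note that $\phi$ is Lipschitz and $g$ has bounded variation on $\R/\Z$.

Choose reduced fractions $m_n/q_n$ with $q_n\to\infty$ and $|\delta_n|\le1/(2q_n)$, where $\delta_n=q_n\omega-m_n$. Put
\[
z_n=m_nk_0+q_nk_1,\qquad G_n(\theta)=\sum_{j=0}^{q_n-1}g(\theta+j\omega)-\kappa\,p\cdot z_n .
\]

{\bf Step 1: $G_n\to0$ almost everywhere.} Take $\theta$ such that $f$ is differentiable at $\theta$ and $x=\eta(f(\theta))$ is regular. Then $x_n=\eta(f(\theta+\delta_n))$ satisfies $|x_n-x|=O(1/q_n)$. The leaf $\gamma_\theta$ goes from $x$ to $x_n+z_n$ in $q_n$ steps.

Fix a point $y$ on the leaf slightly after $x$. Let $\Gamma_n$ follow a shortest path from $x_n$ to $y$, and then the leaf from $y$ to $x_n+z_n$. It projects to a closed curve of class $z_n$. By (P1),
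\[
L(\Gamma_n)-p\cdot z_n=d(x_n,y)-u_c(y)+u_c(x_n)=O(q_n^{-2}).
\]
The short initial paths converge to the arc of the leaf from $x$ to $y$. Hence
\[
\int_{\Gamma_n}\psi\,dL-\kappa\,p\cdot z_n=G_n(\theta)+o(1).
\]
Since $p\cdot z_n=O(q_n)$, inequality \eqref{adm} with $\tau=\pm q_n^{-3/2}$ shows that the left side is $O(q_n^{-1/2})$.

\medskip
{\bf Step 2: Fourier coefficients.} The Denjoy--Koksma inequality \cite{H} states that, for a reduced fraction with $|\omega-m/q|\le q^{-2}$,
\[
\Big|\sum_{j<q}g(\theta+j\omega)-q\int_0^1 g\Big|\le\operatorname{Var}g .
\]
So the $G_n$ have uniformly bounded oscillation, and Step 1 gives $G_n\to0$ in $L^1$. Now
\[
\widehat G_n(q_n)=\widehat g(q_n)\sum_{j<q_n}e^{2\pi ij\delta_n},
\]
and the sum has modulus at least $2q_n/\pi$. Therefore
\begin{equation}\label{fourier}
\int_Je^{-2\pi iq_nh(t)}\phi'(t)\,dt=\int_{\R/\Z}e^{-2\pi iq_n\theta}\,dg(\theta)=2\pi iq_n\widehat g(q_n)\longrightarrow0 .
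\end{equation}

{\bf Step 3: choice of $\phi$.} The left side of \eqref{fourier} is at most $\|\phi'\|_{L^1}\le C\|\psi\|_{W^{1,1}}$ in modulus, uniformly in $n$. By local density, it tends to $0$ for every Lipschitz $\psi$ with compact support in $Q$. As $\Xi$ is bi-Lipschitz, it tends to $0$ for every Lipschitz $\phi$ with compact support in $J$.

Let $K_0\subset J$ be a nontrivial compact interval on which $h$ is constant. Since $\mu_c(J)>0$ and $\mu_c\ll dt$, there is a compact set $K_1\subset J$ of positive length on which $h'>0$. Take
\[
\phi'=\frac{\mathbf 1_{K_0}}{|K_0|}-\frac{\mathbf 1_{K_1}}{|K_1|}.
\]
The first term contributes a number of modulus $1$ to the integral. The measure $h_*(\mathbf 1_{K_1}dt)$ is absolutely continuous, because $\mathbf 1_{K_1}dt\ll\mu_c$ and $h_*\mu_c=d\theta$. So the contribution of the second term tends to $0$ by the Riemann--Lebesgue lemma. This is a contradiction.
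\end{proof}

\begin{lem}\label{gaps}
Under (N), $h_c$ is strictly increasing for at most one $c\in\cC$.
\end{lem}

\begin{proof}
If $h_c$ is strictly increasing, then $f$ is continuous. By compactness and uniqueness, $\gamma_\theta$ depends continuously on $\theta$. A given point lies on opposite sides of $\gamma_\theta$ for $\theta$ near $-\infty$ and near $+\infty$, so the leaves cover the plane.

The leaves are also disjoint. Indeed, suppose that $\gamma_\theta$ and $\gamma_{\theta'}$ meet, with $\theta<\theta'$. They meet at a lattice point $z$. Every intermediate leaf meets the connected set $\gamma_\theta\cup\gamma_{\theta'}$, and so it contains $z$. By \eqref{equiv} and the density of $\Z+\omega\Z$, some intermediate leaf is a nontrivial integer translate of another. It then contains two lattice points, which is impossible.

Hence both sides of the leaf $\Gamma$ through $O$ are swept. In case (b) of Proposition \ref{local} this is absurd, since the two angles add up to $2\pi$. In case (a), $\Gamma$ contains an initial arc of $\sigma$. As $\Gamma$ has no other lattice point, one half of $\Gamma$ is the entire orbit $\sigma$. Its asymptotic direction is $\pm(\omega k_0+k_1)$. So $V$ determines $\omega$, and Lemma \ref{irr} then determines $c$.
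\end{proof}

We can now prove Theorem \ref{full}. For $v\in S^1$, let $\varrho(v,\lambda)$ be the largest $r$ such that $rv$ lies in the minimal level set $F_0(\lambda)$ of $V_\lambda$. The constraint $|Du|\le(1+\Psi_\lambda)\rho$ is jointly convex in $(u,\lambda)$. Hence $\varrho(v,\cdot)$ is concave, and it is twice differentiable almost everywhere along every coordinate line.

By Fubini's theorem, the following holds for almost every $\lambda$: for almost every $v$ and all $j$, the function $\varrho$ has a second order expansion in $\lambda_j$ at $(v,\lambda)$. For the potential $V_\lambda$, such an expansion shows that $\psi_j/(1+\Psi_\lambda)$ is admissible at $\varrho(v,\lambda)v$. These functions form a locally dense family. Moreover, $v\mapsto\varrho(v,\lambda)v$ is a bi-Lipschitz parametrization of $\partial F_0(\lambda)$.

Fix such a $\lambda$ and apply the preceding lemmas to $V_\lambda$. By Lemmas \ref{abscont} and \ref{nogaps}, $h_c$ is strictly increasing for almost every $c\in\cC$. By Lemma \ref{gaps}, this happens for at most one $c$. So $\cC$ is null. \qed

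\section{Local behavior near the critical point}

We prove Proposition \ref{local}. After a rotation, write $X=(x,y)$ and
\[
V(X)=-\tfrac12(a^2x^2+b^2y^2)+O(|X|^3),\qquad 0\le a\le b,\quad b>0 .
\]

\subsection{The case $a<b$}

Use the phase space coordinates $\xi=\dot y+by$ and $\zeta=(\dot y-by,x,\dot x)$. The linearized system is $\dot\xi=b\xi$, $\dot\zeta=B\zeta$, where $B$ has eigenvalues $-b$ and $\pm a$. Fix $a<a'<b'<b$. Choose a Euclidean norm in which $\langle B\zeta,\zeta\rangle<a'|\zeta|^2$ for $\zeta\neq0$.

The equilibrium has a one-dimensional strong unstable manifold tangent to the $\xi$-axis \cite{HPS}. Let $\sigma$ be the projection of its branch $\xi>0$. This curve is tangent to the positive $y$-axis at $O$.

Solutions of \eqref{newton} satisfy $|\dot X|\le C|X|$. Hence there is a constant $K$ with the following property. Every zero-energy state with $\dot y\ge0$, based at a point of $\sigma$ close to $O$, lies in the cone $\mathcal K=\{|\zeta|\le K\xi\}$.

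Take a ball $\mathcal B$ in phase space on which the nonlinear terms have a sufficiently small Lipschitz constant. As long as solutions stay in $\mathcal B$, we have:
\begin{itemize}
\item $\mathcal K$ is forward invariant, and $\dot\xi\ge b'\xi$ in $\mathcal K$;
\item for the difference $(\Delta\xi,\Delta\zeta)$ of two solutions, the cone $\{|\Delta\zeta|\le|\Delta\xi|\}$ is forward invariant, and $\frac d{dt}|\Delta\zeta|\le a'|\Delta\zeta|$ outside this cone.
\end{itemize}
Fix $\xi_0>0$ with $\mathcal K\cap\{\xi\le\xi_0\}\subset\mathcal B$. Only one solution has $\xi(0)=\xi_0$ and stays in $\mathcal K\cap\mathcal B$ for all $t\le0$. Indeed, any such solution is $O(e^{b't})$ as $t\to-\infty$. If there were two, their difference would be outside the second cone at $t=0$, hence at all $t\le0$. This would give
\[
|\Delta\zeta(0)|\le e^{-a't}|\Delta\zeta(t)|\to0\qquad(t\to-\infty),
\]
a contradiction. For small $\xi_0$, the unique solution is therefore the one projecting to $\sigma$.

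Now let $\Omega$ be a swept side of $\Gamma$, and suppose that points $X_j\in\Omega$ tend to $O$ along $\sigma$. Parametrize $\Gamma_{X_j}$ as a solution of \eqref{newton}, reversing time if necessary so that $\dot y\ge0$ at $X_j$. This solution stays in $\mathcal K$ until $\xi=\xi_0$, and the time it takes tends to infinity with $j$. Shift time so that this happens at $t=0$. By the uniqueness just proved, the solutions converge to $\sigma$ on $t\le0$. Since $\Gamma_{X_j}\to\Gamma$, an initial arc of $\sigma$ lies in $\Gamma$. This contradicts $X_j\in\Omega$ and proves (a).

\subsection{The case $a=b$}

The local unstable manifold is a smooth graph $\dot X=bX+O(|X|^2)$, and it contains the initial part of every shortest path from $O$. In polar coordinates its orbits solve an equation $d\vartheta/dr=\Phi(r,\vartheta)$, with $\Phi$ smooth up to $r=0$. This proves the first assertion of (b).

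Let $\Omega$ be a swept side of $\Gamma$, and fix a small $r>0$. For $X\in\Omega$ close to $O$, consider the arc of $\Gamma_X$ through $X$ in the disc $B_r(O)$, parametrized as a solution $X(t)$. The function $Z=|X(t)|^2$ satisfies
\[
\ddot Z=-4V-2X\cdot DV=4b^2Z\,(1+O(Z^{1/2}))\ge b^2Z .
\]
Let the minimum $\epsilon^2>0$ of $Z$ occur at $t=0$. Then
\[
Z\ge\epsilon^2\cosh bt,\qquad \dot Z^2\ge b^2(Z^2-\epsilon^4).
\]
It follows that $|\int_0^tZ^\alpha|\le CZ(t)^\alpha$ for $\alpha=\frac12$ and $\alpha=\frac32$.

The angular momentum $M=\det(X,\dot X)$ satisfies $\dot M=O(Z^{3/2})$ and $|M(0)|=b\epsilon^2(1+O(\epsilon))$. So the total variation of the polar angle from one end of the arc to the other is
\[
\int\frac MZ\,dt=M(0)\int\frac{dt}Z+O(r).
\]
As $X\to O$, we have $\epsilon\to0$ and $Z/\epsilon^2\to\cosh2bt$ locally uniformly. By dominated convergence, the modulus of the first term on the right tends to
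\[
\int_\R\frac{b\,dt}{\cosh2bt}=\frac\pi2 .
\]
The arc lies in $\Omega$, and its ends tend to the two points where $\Gamma$ leaves $B_r(O)$. Hence the opening angle of $\Omega$ is $\frac\pi2+O(r)$. Let $r\to0$. \qed

\section{An example}

We prove Theorem \ref{sharp}. The idea is to find two functions $s,t$ with orthogonal gradients. Then $s+t$ and $s-t$ solve the same eikonal equation, and reflection symmetries close up their characteristics.

\medskip
{\bf Step 1: the first function.} Define
\[
\varphi(x)=\int_0^x\exp\big(-|\sin\pi z|^{-1/2}\big)\,dz,\qquad \Lambda=\varphi(1),\qquad w=w(y)=\tfrac1{10}\sin^4\pi y .
\]
Choose an odd $\chi\in C_c^\infty(-3,3)$ with $\chi'\ge\frac14$ on $[0,1]$ and $\chi'\ge-\frac12$ everywhere. For $|x|\le\frac12$, put
\[
\alpha(x,y)=\varphi(x)+w\,\varphi'(w)\,\chi(x/w),
\]
where the last term is zero for $y\in\Z$. Extend this by $\alpha(x+1,y)=\alpha(x,y)+\Lambda$. The function $\alpha$ is smooth, since $\varphi'$ is flat at $0$. It equals $\varphi(x)$ outside
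\[
D=\{(x,y):\operatorname{dist}(x,\Z)\le3w(y)\}.
\]
Because $\varphi'$ is even and increases on $[0,\frac12]$, we have
\begin{equation}\label{alphax}
\alpha_x\ge\tfrac14\max(\varphi'(x),\varphi'(w))\quad\text{in }D .
\end{equation}

{\bf Step 2: an orthogonal partner.} Let $v=\alpha_y/\alpha_x$ in $D\setminus\Z^2$ and $v=0$ elsewhere. Write $\delta=\operatorname{dist}(y,\Z)$, so that $w$ is comparable to $\delta^4$. We have
\[
|\varphi^{(n+1)}(x)|\le C_n|x|^{-3n/2}\varphi'(x)\qquad(0<|x|\le\tfrac12).
\]
So each $y$-derivative of the correction term in $\alpha$ costs a factor $C\delta^{-3}$. Together with \eqref{alphax}, this gives
\[
|v|\le C\delta,\qquad |v_y|\le C\delta^{-2},
\]
and every derivative of $v$ is bounded by a power of $1/\delta$.

For $|x|\le\frac12$, let $Y(x,y)$ be the height at $x=\frac12$ of the solution of $dy/dx=v$ through $(x,y)$. Along a solution, $\delta$ changes by at most a bounded factor. The solution can be in $D$ only when $|x|\le C\delta^4$, so $\int|v_y|\,dx\le C$. By the variational equations, $Y_y$ is bounded above and below by positive constants, and every derivative of $Y$ is bounded by a power of $1/\delta$.

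Since $v$ is odd in $x$, the function $Y$ is even in $x$. Thus $Y=y$ outside $D$, and $Y$ extends periodically in $x$. The function $\beta=\varphi(Y)$ is smooth, because $\varphi'$ is flat at the integers and $\operatorname{dist}(Y,\Z)\le C\delta$. It equals $\varphi(y)$ outside $D$. The identity $Y_x+vY_y=0$ gives $D\alpha\cdot D\beta=0$.

\medskip
{\bf Step 3: the potential.} The set $D$ meets its mirror image in the diagonal only in $\Z^2$. Put
\[
s(x,y)=\alpha(x,y)+\beta(y,x)-\varphi(x),\qquad t(x,y)=s(y,x).
\]
Then $(s,t)=(\alpha,\beta)$ in $D$, the mirror formula holds in the mirror image of $D$, and $(s,t)=(\varphi(x),\varphi(y))$ elsewhere. Hence $Ds\cdot Dt=0$. Each of $Ds$ and $Dt$ vanishes exactly on $\Z^2$, and it vanishes there to infinite order. Also, $s-\Lambda x$ is periodic, odd in $x$ and even in $y$. The potential
\[
V=-\tfrac12(|Ds|^2+|Dt|^2)
\]
is smooth, satisfies (U), and has $D^2V(O)=0$. The function $u=s+t$ satisfies $|Du|=\rho$, so $u\in\cS_{p_+}$ with $p_+=(\Lambda,\Lambda)$.

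\medskip
{\bf Step 4: all characteristics are closed.} The nonconstant orbits of the vector field $Du$ are calibrated, and both $s$ and $t$ increase strictly along them. In each time direction, such an orbit either tends to a lattice point or has $x+y$ unbounded.

The reflection $R_n(x,y)=(n-y,n-x)$ satisfies $u\circ R_n=2n\Lambda-u$. So an orbit that meets the line $x+y=n$ is mapped to itself by $R_n$, with time reversed.

An orbit that is unbounded in both directions is therefore invariant under $R_1R_0$, which is translation by $(1,1)$. An orbit issuing from $O$ has $s,t>0$, so it can end only at a lattice point $(m,n)$ with $m,n\ge1$. In any case it crosses $x+y=1$, and hence it ends at $R_1(O)=(1,1)$. Orbits that end at a lattice point are treated in the same way. Thus every regular point lies on a calibrated closed curve of class $(1,1)$.

\medskip
{\bf Step 5: conclusion.} By Step 4, $p_+\in E_{(1,1)}$. If $p'\in E_{(1,1)}$ and $u'\in\cS_{p'}$, then $u'$ calibrates all these closed curves. By (P1), $Du'=Du$ at every regular point, so $p'=p_+$.

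Any axis whose class lies in $N_{p_+}$ consists of orbits of $Du$ and lattice points, so its class is a multiple of $(1,1)$. Therefore $N_{p_+}$ is a ray, and $p_+$ is a rational nonlinear point. Since $V$ is even in each variable, all four points $(\pm\Lambda,\pm\Lambda)$ are rational nonlinear points. \qed

\end{document}
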